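\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,inner=1.26in,outer=1.26in,top=1.4in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbf R}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hankel Operators with at Most One Invariant Subspace]
      {Examples of Hankel Operators with at Most One Nontrivial Invariant Subspace}
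\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a bounded Hankel operator on the Hardy space with exactly one nontrivial closed invariant subspace. Every function $\sum x_n\zeta^n$ with $\sum x_n^2\neq0$ is cyclic for it. For every $m\geqslant2$ we also construct a Hankel operator with an $m\times m$ matrix symbol that has no nontrivial closed invariant subspace. Thus the invariant subspace problem has a negative answer for block Hankel operators. In both cases the examples are strongly dense among all Hankel operators.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disc, $\T$ for its boundary, and $H^2(\C^m)$ for the Hardy space of $\C^m$-valued functions. Let $P_+$ be the Riesz projection, $P_-=I-P_+$, and $(Ju)(\zeta)=\bar\zeta u(\bar\zeta)$. A bounded $m\times m$ matrix function $\varphi$ on $\T$ defines the Hankel operator
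\[
H_\varphi u=P_+(\varphi\,Ju),\qquad u\in H^2(\C^m),
\]
whose block matrix is $(\widehat\varphi(j+k+1))_{j,k\geqslant0}$. Every bounded block Hankel matrix arises in this way \cite{Peller2003}. The operator is \emph{scalar} if $m=1$. Its counterpart on the half-line is the integral Hankel operator with kernel $k$,
\[
(hf)(x)=\int_0^\infty k(x+x')f(x')\,dx',\qquad f\in L^2(\R_+;\C^m).
\]
All subspaces below are closed. A subspace is nontrivial if it is neither zero nor the whole space.

Self-adjoint Hankel operators were described up to unitary equivalence by Megretskii, Peller and Treil \cite{MPT}. Without self-adjointness, a basic question is how much the Hankel structure restricts an operator. By a theorem of Power \cite{Power1984}, it rules out nonzero nilpotents. On the other hand, Megretskii \cite{Megretskii1990} found a compact quasinilpotent Hankel operator. Abakumov \cite{Abakumov} prescribed the nonzero eigenvalues in finite rank, and Mart\'inez-Avenda\~no and Treil \cite{MAT} realized every compact set containing $0$ as a spectrum. Recently Sang \cite{Sang} answered a question of Peller \cite{Peller1998} by showing that the kernels $x^{-1+ia}$, $a\in\R\setminus\{0\}$, give noncompact quasinilpotent operators.

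A compact operator has a rich chain of invariant subspaces \cite{AS}, and so do Sang's operators, which are unitarily equivalent to weighted translations. One may therefore ask whether the Hankel structure always produces such a chain. General Hilbert space operators need not have any nontrivial invariant subspace, by the recent counterexample \cite{Claude}. See \cite{Badea,BCNV,Tao} for variants and expositions, and \cite[\S1.1]{Tao} for Tomar's operators with finite invariant subspace lattices. These examples are limits of nilpotent matrices, and we know of no Hankel operator among them. Our examples are given in Theorems \ref{main1} and \ref{main2}.

\medskip
\noindent\textbf{Main results.}
For every $m\geqslant2$, there is a Hankel operator on $H^2(\C^m)$ with no nontrivial invariant subspace. There is a scalar Hankel operator with exactly one nontrivial invariant subspace, and every $\sum x_n\zeta^n\in H^2$ with $\sum x_n^2\ne0$ is cyclic for it. Operators of these two kinds are dense, in the strong operator topology, among the Hankel operators of the same block size.
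\medskip

We do not decide whether the last invariant subspace can be removed when $m=1$.

The outer scheme of the proof is taken from \cite{Claude}, as presented in \cite{Badea,Tao}. One embeds the current space diagonally in two copies on which polynomials act independently, connects the copies by a long Jordan chain, and averages over the copies to preserve earlier estimates. We use no theorem from those papers. The idea of adding widely separated Hankel pieces and then correcting the eigenvalues goes back to \cite{MAT}.

The new difficulty is to produce the Jordan chain inside the Hankel class, where nilpotents are unavailable and distant pieces interact very weakly. This is done in Proposition \ref{absorb}. We attach to a finite-rank Hankel operator a slowly varying, oscillating kernel that depends on a polynomial $\theta$ of large degree. A Schur complement (Grushin) reduction, in the spirit of \cite{SZ}, gives a scalar equation for the new eigenvalues. Brouwer's theorem then yields a $\theta$ for which this equation has a zero of high order. The old eigenvectors enter the resulting chain near its midpoint, and this gives an inequality with an absolute constant.

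\section{Proof of the Main Results}

Fix $m\geqslant1$ and put $\cH=L^2(\R_+;\C^m)$. We use the \emph{bilinear} forms $u\cdot u'=\sum u_iu_i'$ on $\C^m$ and $[f,g]=\int f\cdot g$ on $\cH$. The transpose of $A$ is $A^\top$, so $h^\top=h$ for a scalar Hankel operator. A subspace is \emph{real} if it is closed under conjugation. Its orthogonal complement is then also its annihilator for $[\,\cdot,\cdot\,]$.

The Laguerre functions $\ell_n$ form a real orthonormal basis of $L^2(\R_+)$, with $\ell_n(0)=1$ and $\ell_j*\ell_k=\ell_{j+k}-\ell_{j+k+1}$. We identify $\cH$ with $H^2(\C^m)$ by $\ell_n\mapsto\zeta^n$. Then $[f,g]=\sum f_n\cdot g_n$, and integral Hankel operators become Hankel matrices. The function $(t+\frac12)e^{-tx}$ becomes
\[
k_z(\zeta)=(1-z\zeta)^{-1},\qquad z=(t-\tfrac12)/(t+\tfrac12),
\]
and the value of an exponential polynomial at $x=0$ becomes its value at $\zeta=1$. By Kronecker's theorem, the finite-rank Hankel operators are those whose kernels are decaying exponential polynomials \cite{Peller2003}. For such an operator, $\sigma(h)$ will denote the set of \emph{nonzero} eigenvalues.

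Let $\cN$ be a finite subset of $\{\Re t>0\}$, closed under conjugation, and consider a kernel
\begin{equation}\label{kernel}
k(x)=\sum_{t\in\cN}e^{-tx}D_t,\qquad D_t\in M_m(\C).
\end{equation}
The operator $h$ maps into the real space $E=\operatorname{span}\{e^{-tx}u:t\in\cN,\ u\in\C^m\}$ and vanishes on $E^\perp$. For a simple eigenvalue $\lambda$ we choose $e_\lambda,f_\lambda$ with
\[
he_\lambda=\lambda e_\lambda,\qquad h^\top f_\lambda=\lambda f_\lambda,\qquad [e_\lambda,f_\lambda]=1.
\]
If $m=1$ we take $f_\lambda=e_\lambda$. We call $h$ \emph{regular on $E$} if:
\begin{itemize}
\item[(R1)] the eigenvalues of $h|_E$ are simple, and $\lambda+\mu\neq0$ for any two of them, equal or not;
\item[(R2)] the map from $(D_t)$ to the characteristic polynomial of $h|_E$ is a submersion at $h$;
\item[(R3)] for every $\lambda\in\sigma(h)$, no coordinate of $e_\lambda(0)$ or $f_\lambda(0)$ vanishes, and $e_\lambda(0)\cdot f_\lambda(0)\ne0$.
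\end{itemize}
By (R2), the eigenvalues can be moved independently by small changes of the $D_t$.

For $s>0$, the formula $Z_s(e^{-tx}u)=(st)^{-1}e^{-x/(s^2t)}u$ preserves inner products. It defines a unitary operator that commutes with conjugation, and $h\mapsto Z_shZ_s^*$ preserves the class \eqref{kernel}. For fixed exponential sums $f,g$,
\begin{equation}\label{Z}
[f,Z_sg]=s\,f(0)\cdot g(0)+O(s^3),\qquad (Z_sg)(0)=s^{-1}\int_0^\infty g .
\end{equation}

\begin{lemma}\label{regular}
\textup{(i)} Every finite-rank Hankel operator is a norm limit of regular ones, whose spaces $E$ contain any prescribed finite set of exponential sums. For fixed $\cN$, regular operators are dense in the class \eqref{kernel}.

\textup{(ii)} Let $\Sigma\subset\C$ be finite, with $\Sigma\cap(-\Sigma)=\emptyset$. There is a scalar operator $g_\Sigma$ of the form \eqref{kernel}, of rank $|\Sigma|$, with $\sigma(g_\Sigma)=\Sigma$. Its eigenvectors $u_\mu$, normalized by $[u_\mu,u_\mu]=1$, satisfy $u_\mu(0)\neq0$, $\int u_\mu\ne0$ and
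\[
\tfrac12\sum|\alpha_\mu|^2\leqslant\Big\|\sum\alpha_\mu u_\mu\Big\|^2\leqslant2\sum|\alpha_\mu|^2 .
\]
\end{lemma}

\begin{proof}
Let $g$ be scalar with kernel $k$, and let $gu=\lambda u\ne0$. Integration by parts gives $(gu)'=-u(0)k-gu'$. So $u(0)=0$ would make $-\lambda$ an eigenvalue. Applying this to $Z_sgZ_s^*$, we see that $\int u=0$ would do the same.

(i) Multiple exponents can be separated by a small change of the kernel in $L^1$, and new exponents can be added with $D_t=0$. So we may fix $\cN$. Each of (R1)--(R3) either fails identically or holds off a proper algebraic set. For $m=1$, the matrix of $h|_E$ is a diagonal matrix times the Cauchy matrix $(1/(t+t'))$. Friedland's theorem \cite{Friedland} states that if all principal minors of a matrix $C$ are nonzero, then every monic polynomial of the right degree is the characteristic polynomial of $DC$ for some diagonal $D$. Taking the $D_t$ diagonal, we get all characteristic polynomials for every $m$. Hence (R1) and (R2) hold generically.

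For (R3), take diagonal $D_t$ satisfying (R1). Conjugate them by an invertible matrix such that neither it nor its inverse has a zero entry, and use the first paragraph.

(ii) Take $\cN=\{R,R^2,\dots,R^{|\Sigma|}\}$. As $R\to\infty$, the Gram matrix of the normalized exponentials tends to $I$. The implicit function theorem gives coefficients with the required eigenvalues, and the eigenvectors are asymptotically orthonormal.
\end{proof}

Call $X$ \emph{admissible} for $h$ if it is open and connected, $X=-X$, and
\[
\sigma(h)\cup\{0\}\subset X\subset\{|\lambda|<1/2\}.
\]
For a polynomial $p$ with $p(0)=0$, put $|p|_X=\sup_X|p(\lambda)/\lambda|$. A \emph{test} for a regular $h$ is an operator $p(h)$ with $p(0)=0$ and $|p(\lambda)|<|\lambda|$ on $\sigma(h)$. The tests form a bounded subset of a finite-dimensional space.

\begin{lemma}\label{geometry}
Let $X$ be admissible for a regular $h$, and let $\sigma(h)=\{\lambda_1,\dots,\lambda_d\}$.

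\textup{(i)} Given finitely many tests, there is an admissible $X'\subset X$ such that each of them equals $p(h)$ for a polynomial with $p(0)=0$ and $|p(\lambda)/\lambda|<1$ on $X'$.

\textup{(ii)} There are a function $\chi$, univalent near $\overline\D$, a number $r=1-\delta\in(\frac12,1)$, and points $z_j$ with $|z_j|=r$, such that
\[
\chi(\overline\D)\subset X,\quad \chi(\overline\D)\cap(-\chi(\overline\D))=\emptyset,\quad
\chi(z_j)=\lambda_j,\quad |z_i-z_j|\geqslant100d\delta\ \ (i\ne j).
\]
\end{lemma}

\begin{proof}
The set of $d$-tuples of distinct points of $X$ with $\mu_i+\mu_j\neq0$ for all $i,j$ is connected, being the complement of an analytic subset of $X^d$. We can move the points along a path in this set by an odd vector field. Hence any such tuple is carried to $(\lambda_j)$ by an odd diffeomorphism of $X$.

(i) Start with points on a short segment centred at $0$. We obtain a symmetric arc in $X$ through $0$ and all $\lambda_j$. Extend the prescribed values of $p(\lambda)/\lambda$ continuously to this arc, with modulus less than $1$. Approximate by Mergelyan's theorem and restore the values at the $\lambda_j$ by interpolation. Let $X'$ be a thin symmetric neighbourhood of the arc.

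(ii) Start with points on the boundary of a small disc not containing $0$. We obtain a smooth closed Jordan domain in $X$, disjoint from its negative, with the $\lambda_j$ on its boundary. Its Riemann map extends to a diffeomorphism of $\overline\D$. Approximate this map in $C^1$ by a polynomial $\chi_1$, keeping its values at the preimages of the $\lambda_j$. Put $\chi(z)=\chi_1(z/r)$ with $r$ close to $1$.
\end{proof}

Put $C_0=100$. Let $h$ be regular on $E$ and let $X$ be admissible. A sequence $(h_n)$ of finite-rank Hankel operators is an \emph{$X$-extension} of $h$ if $\sigma(h_n)\subset X$ for large $n$ and
\begin{equation}\label{ext}
\|h_n-h-G_n\|\to0,\qquad \|p(G_n)\|\leqslant C_0|p|_X\quad\text{whenever }p(0)=0,
\end{equation}
for some operators $G_n$ that vanish on $E$ and map into $E^\perp$. A \emph{regular} $X$-extension consists of operators that are regular on spaces containing $E$.

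To verify \eqref{ext} we use the following observation. If $\cJ:E\oplus E'\to\cH$ is the identity on $E$ and $\|\cJ^*\cJ-I\|=o(1)$, then $\cJ$ is within $o(1)$ of an isometry that is the identity on $E$.

\begin{lemma}\label{pair}
Let $h$ be regular on $E$, and let $g$ be of the form \eqref{kernel}, with space $E'$. Suppose that every $\lambda\in\sigma(g)$ is simple, lies in $\sigma(h)$, and has eigenvectors $e'_\lambda,f'_\lambda$ with
\begin{equation}\label{match}
f'_\lambda(0)\cdot e_\lambda(0)=f_\lambda(0)\cdot e'_\lambda(0)\neq0 .
\end{equation}
Let $\phi\in\C$ with $\sin2\phi\ne0$. For small $s$ there are operators $h_s$, regular on $E+Z_sE'$, with the following properties as $s\to0$.

First, $\|h_s-h-Z_sgZ_s^*\|\to0$. Second, every $\lambda\in\sigma(g)$ is the limit of two eigenvalues of $h_s$. Their right eigenvectors have the form $x_s+Z_sx'_s$, where $(x_s,x_s')\in E\oplus E'$ tends to
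\[
(\cos\phi\;e_\lambda,\ \sin\phi\;e'_\lambda)\quad\text{and}\quad(-\sin\phi\;e_\lambda,\ \cos\phi\;e'_\lambda),
\]
respectively. For $\lambda\in\sigma(h)\setminus\sigma(g)$ the limit is $(e_\lambda,0)$. The same holds for left eigenvectors, with $f$ in place of $e$.

If $g$ is a diagonal matrix whose entries are operators $g_\Sigma$ or $0$, then $(h_s)$ is a regular $X$-extension for every admissible $X$.
\end{lemma}

\begin{proof}
Let $c_\lambda$ be the number in \eqref{match}, and put $d_\lambda=c_\lambda(\cot\phi-\tan\phi)$. By (R2), there is $h^{(s)}$ on $E$, analytic in $s$, with $h^{(0)}=h$, in which each $\lambda\in\sigma(g)$ has moved to $\lambda(1+sd_\lambda)$. Put $\cJ(x,x')=x+Z_sx'$. On its space, $h^{(s)}+Z_sgZ_s^*$ is similar through $\cJ$ to $(h^{(s)}\oplus g)\cJ^*\cJ$.

By \eqref{Z}, the first-order perturbation of the semisimple double eigenvalue $\lambda$, in the basis $e_\lambda,e'_\lambda$, is
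\[
s\lambda\begin{pmatrix}d_\lambda&c_\lambda\\c_\lambda&0\end{pmatrix}.
\]
This matrix has the distinct eigenvalues $s\lambda c_\lambda\cot\phi$ and $-s\lambda c_\lambda\tan\phi$, with eigenvectors $(\cos\phi,\sin\phi)$ and $(-\sin\phi,\cos\phi)$. First-order perturbation theory gives the asserted limits. The transpose leads to the same matrix. A further, sufficiently small, change makes the operator regular. The last assertion follows from $\|p(g_\Sigma)\|\leqslant2\max_\Sigma|p|$.
\end{proof}

The case $g=h$, $\phi=\pi/4$ will be called \emph{splitting}. Here \eqref{match} holds by (R3). The new eigenvalues are $\lambda^\pm\to\lambda$, and their eigenvectors are $\iota_\pm e_\lambda+o(1)$ and $\iota_\pm f_\lambda+o(1)$, where
\begin{equation}\label{iota}
\iota_\pm=(I\pm Z_s)/\sqrt2:E\to\cH .
\end{equation}
The map $(\iota_+,\iota_-):E\oplus E\to\cH$ is isometric up to $o(1)$.

The next proposition is the main step.

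\begin{proposition}\label{absorb}
There is an absolute constant $C_1$ with the following property. Let $X$ be admissible for a regular $h$. Let $\beta,\gamma\in\C^m$ satisfy $\beta\cdot\gamma=1$ and $|\beta|,|\gamma|\leqslant2$, and suppose that the eigenvectors are scaled so that
\begin{equation}\label{scale}
\gamma\cdot e_\lambda(0)=\beta\cdot f_\lambda(0)\neq0\qquad(\lambda\in\sigma(h)).
\end{equation}
Then $h$ has an $X$-extension $(h_N)$ such that the following holds for large $N$. If $v,w\in\cH$ satisfy
\begin{equation}\label{orth}
[h_Nq(h_N)v,w]=0\ \text{ for all polynomials $q$ vanishing on }\sigma(h_N)\cup\{0\},
\end{equation}
then
\begin{equation}\label{product}
|\lambda\mu|^{1/2}\,\big|[v,f_\lambda]\big|\,\big|[w,e_\mu]\big|\leqslant C_1\|v\|\|w\|\qquad(\lambda,\mu\in\sigma(h)).
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi,r,\delta,z_j$ from Lemma \ref{geometry}(ii), and write $e_j,f_j$ for the eigenvectors at $\lambda_j$. The function $F=\chi^2$ is univalent and zero-free on $\overline\D$. Put
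\[
y=r^N,\qquad\rho=r^{1/4},\qquad\Delta=\{|z|\leqslant\rho\}.
\]
Let $\Theta$ be the set of monic polynomials $\theta$ of degree $N$ with
\[
|\theta-\zeta^N|\leqslant2/5\ \text{ on }\T,\qquad|\theta|\leqslant y^{1/8}\ \text{ on }\Delta .
\]
It is compact and convex, and it contains $\zeta^N$. All estimates below are uniform in $\theta\in\Theta$ as $N\to\infty$. Constants in $O(\cdot)$ may depend on the data fixed before $N$, and $\tO(\cdot)$ allows in addition a fixed power of $N$.

\smallskip
\emph{Step 1: a model operator.}
By Rouch\'e's theorem all zeros of $\theta$ lie in $\D$. Since $|\theta|\geqslant3/5$ on $\T$ and $|\theta'|\leqslant7N/5$ on $\overline\D$, they satisfy $1-|z|\geqslant1/(3N)$. On scalar $H^2$ define
\[
K_1u=P_+(\theta\,Ju),\qquad K_2u=JP_-(Fu/\theta),\qquad \Pi u=u-\theta P_+(u/\theta).
\]
Both $K_1$ and $K_2$ are Hankel operators of finite rank. The range of $K_1$ consists of polynomials of degree less than $N$. The range of $K_2$ is spanned by the $k_z$ at the zeros of $\theta$, together with their derivatives at multiple zeros. The operator $\Pi$ is an idempotent with kernel $\theta H^2$ and norm at most $4$.

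We have $K_1K_2u=\Pi(Fu)$. Since $F\theta H^2\subset\theta H^2$, it follows that
\begin{equation}\label{calc}
\psi(K_1K_2)u=\Pi\big((\psi\circ F)u\big)+\psi(0)(I-\Pi)u
\end{equation}
for every rational $\psi$ without poles on $F(\overline\D)\cup\{0\}$.

On $H^2\oplus H^2$ put
\[
G(u_1,u_2)=(K_1u_2,K_2u_1),\qquad [(u_1,u_2),(u_1',u_2')]=[u_1,u_2']+[u_2,u_1'].
\]
Then $G^\top=G$ and $G^2=K_1K_2\oplus(K_1K_2)^\top$. Writing $p(\lambda)=p_1(\lambda^2)+\lambda p_2(\lambda^2)$, we obtain from \eqref{calc}
\begin{equation}\label{vN}
\|p(G)\|\leqslant25\,|p|_X\qquad(p(0)=0).
\end{equation}
Formula \eqref{calc} also bounds $(G-\lambda)^{-1}$ uniformly for $\lambda\notin X$.

Now let $z\in\Delta$ and $\lambda=\chi(z)$. Put
\[
\kappa_z=\Big(\frac{\theta-\theta(z)}{\zeta-z},\ \lambda k_z\Big),\qquad
\xi_z=\Big(0,\ JP_-\frac{F}{\theta\,(\zeta-z)}\Big).
\]
The first component of $\kappa_z$ is $K_1k_z$. Both vectors are analytic in $z$ and $O(1)$ on $\Delta$. Direct computation gives
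\begin{gather}
(G-\lambda)\kappa_z=-\theta(z)\xi_z,\qquad
[(u_1,u_2),\kappa_z]=\chi(z)u_1(z)+(K_1u_2)(z),\label{kappa}\\
\nu(z):=[\xi_z,\kappa_z]=\frac1{2\pi i}\int_\T\frac{F\,(\theta-\theta(z))}{\theta\,(\zeta-z)^2}\,d\zeta=F'(z)+O(y^{1/8}).\notag
\end{gather}

Given $u=(u_1,u_2)$, put $x=\lambda u_1+K_1u_2$ and
\[
x_1=\Pi\,\frac{x-x(z)}{F-F(z)}-\lambda^{-2}(I-\Pi)x,\qquad
R_0(z)u=\big(x_1,\ \lambda^{-1}(K_2x_1-u_2)\big).
\]
Then $R_0$ is analytic and $O(1)$ on $\Delta$. If $[u,\kappa_z]=x(z)=0$, then $(K_1K_2-\lambda^2)x_1=x$, and so $(G-\lambda)R_0(z)u=u$. Subtracting a multiple of $\xi_z$ from a general $u$, we conclude that
\begin{equation}\label{resG}
(G-\lambda)^{-1}=R(z)-\frac{\kappa_z\,[\,\cdot\,,\kappa_z]}{\nu(z)\theta(z)},
\end{equation}
where $R$ is analytic and $O(1)$ on $\Delta$.

\smallskip
\emph{Step 2: the Hankel operator.}
Write $\widehat f(\omega)=\int_0^\infty e^{i\omega x}f(x)\,dx$. For an exponential sum, $\omega\widehat f(\pm\omega)\to\pm if(0)$ as $\omega\to\infty$. If $|t-1|\leqslant2/5$, then $1/10\leqslant|t-\lambda_j|\leqslant19/10$. By \eqref{scale} we can therefore fix $\omega$ so large that, for all such $t$, the numbers
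\begin{align*}
B_j(t)&=\frac{\lambda_j\,\beta\cdot\big(t\widehat f_j(\omega)+\lambda_j\widehat f_j(-\omega)\big)}{\chi'(z_j)(1-z_j)},&
B_j'(t)&=\frac{\lambda_j\,\gamma\cdot\big(t\widehat e_j(\omega)+\lambda_j\widehat e_j(-\omega)\big)}{\chi'(z_j)(1-z_j)}
\end{align*}
have moduli between $A_j/20$ and $2A_j$, where
\[
A_j=\frac{|\lambda_j\,\beta\cdot f_j(0)|}{\omega\,|\chi'(z_j)(1-z_j)|}>0.
\]
Put
\begin{equation}\label{tune}
\zeta_j=z_j\Big(\frac{20A_j^2}{\delta|\lambda_j|}\Big)^{1/N}=z_j+O(1/N).
\end{equation}
By (R2), there are Hankel operators $h^{(N)}\to h$ on $E$ with eigenvalues $\chi(\zeta_j)$. They do not depend on $\theta$.

Let $\cF=H^2\ominus BH^2$, where $B$ is the Blaschke product whose zeros, with multiplicity, are $0$ taken $N$ times, the zeros of $\theta$ and their conjugates, and the $\zeta_j$ and their conjugates. This space is real and depends continuously on $\theta$. It contains the $k_{\zeta_j}$ and the ranges of $K_1$ and $K_2$.

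On the half-line, $\cF$ is a space of exponential polynomials of dimension $O(N)$. It is invariant under $D=d/dx$, and the eigenvalues of $D$ are $O(N)$. The operator $-(D+D^*)$ on $\cF$ is positive, with quadratic form $|f(0)|^2$ and trace $O(N^2)$. Putting $D$ in triangular form gives
\begin{equation}\label{bern}
\|f'\|=O(N^2)\|f\|,\qquad |f(0)|=O(N)\|f\|\qquad(f\in\cF).
\end{equation}

Define
\begin{gather*}
\cM=E\oplus\big((\cF\oplus\cF)\otimes\C^m\big),\qquad H_0=h^{(N)}\oplus(G\otimes\beta\gamma^\top),\\
(J_\pm f)(x)=e^{\pm i\omega x}\sqrt y\,f(yx),\qquad \cJ(e,u_1,u_2)=e+J_+u_1+J_-u_2 .
\end{gather*}
We have $J_\mp^*=J_\pm^\top$, and hence $\cJ^*=\cJ^\top$. The operator
\[
h_N=\cJ H_0\cJ^*=h^{(N)}+\big(J_+K_1J_+^\top+J_-K_2J_-^\top\big)\otimes\beta\gamma^\top
\]
is Hankel. Indeed, if $K$ has kernel $k(x)$, then $J_\pm KJ_\pm^\top$ has kernel $e^{\pm i\omega x}yk(yx)$.

Let $W=\cJ^*\cJ-I$, and use indices $0,1$ for the two summands of $\cM$. For fixed $e\in E$ and $f,f_1\in\cF\otimes\C^m$, \eqref{bern} gives
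\begin{equation}\label{overlap}
[J_\pm f,e]=\sqrt y\,f(0)\cdot\widehat e(\pm\omega)+\tO(y)\|f\|,\qquad
[J_\pm f,J_\pm f_1]=\tO(y)\|f\|\|f_1\| .
\end{equation}
The first estimate uses $|f(yx)-f(0)|\leqslant\sqrt{yx}\,\|f'\|$, and the second is an integration by parts. Thus $V=H_0W$ satisfies
\[
V_{00}=0,\qquad V_{01},V_{10}=\tO(\sqrt y),\qquad V_{11}=\tO(y).
\]
Moreover $h_N\cJ=\cJ(H_0+V)$, and $h_N$ vanishes on the complement of the real space $\cJ\cM$. The matrix $\beta\gamma^\top$ is an idempotent of norm at most $4$. By \eqref{vN} and the resolvent bound after it, $(h_N)$ is an $X$-extension for any choice of the polynomials $\theta$.

\smallskip
\emph{Step 3: the resolvent.}
Let $\kappa^\beta_z$ and $\kappa^\gamma_z$ be the orthogonal projections of $\kappa_z\otimes\beta$ and $\kappa_z\otimes\gamma$ onto $\cM$. At $z=\zeta_j$ the projection changes nothing. By \eqref{resG},
\[
(H_0-\lambda)^{-1}=\bR-\frac{\kappa^\beta[\,\cdot\,,\kappa^\gamma]}{\nu\theta},\qquad
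\bR=(h^{(N)}-\lambda)^{-1}\oplus R_1(z),
\]
where $R_1$ is analytic and $O(1)$ on $\Delta$. Solving $x=(H_0-\lambda)^{-1}(u-Vx)$ for $x$, we find
\begin{equation}\label{resH}
(H_0+V-\lambda)^{-1}=(I+\bR V)^{-1}\bR-\frac{\Psi\,[\,\cdot\,,\Phi]}{\nu\theta-M},
\end{equation}
where
\[
\Psi=(I+\bR V)^{-1}\kappa^\beta,\qquad
\Phi=(I+\bR^\top V^\top)^{-1}\kappa^\gamma,\qquad M=[V\Psi,\kappa^\gamma].
\]
The first term of \eqref{resH} is analytic at $z=0$.

Put $S=(I+R_1V_{11})^{-1}=I+\tO(y)$. The components of $\Psi$ satisfy
\[
\big(h^{(N)}-\chi(z)-V_{01}SR_1V_{10}\big)\Psi_0=-V_{01}S\kappa^\beta,\qquad
\Psi_1=S(\kappa^\beta-R_1V_{10}\Psi_0).
\]
The matrix on the left is $h^{(N)}-\chi(z)+\tO(y)$ on $\Delta$. So its inverse has exactly $d$ poles, which are simple and lie at points $z_j^*=\zeta_j+\tO(y)$. The residues are $-e_j[\,\cdot\,,f_j]/\chi'(z_j)+o(1)$. The equation for $\Phi_0$ involves the transposed matrix.

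We have $V_{01}=h^{(N)}W_{01}$ and $(V^\top)_{01}=W_{01}(G\otimes\gamma\beta^\top)$. Also $G\kappa_{\zeta_j}=\chi(\zeta_j)\kappa_{\zeta_j}+O(y^{1/8})$ by \eqref{kappa}. At $\zeta=1$, the components of $\kappa_{\zeta_j}$ take the values $\theta(1)/(1-z_j)+o(1)$ and $\lambda_j/(1-z_j)+o(1)$. Hence \eqref{overlap} shows that $V_{01}\kappa_{\zeta_j}^\beta$ and $(V^\top)_{01}\kappa_{\zeta_j}^\gamma$ are $O(\sqrt y)$, and that
\[
\frac{[V_{01}\kappa^\beta_{\zeta_j},f_j]}{\chi'(z_j)}=c_j+o(\sqrt y),\qquad
\frac{[(V^\top)_{01}\kappa^\gamma_{\zeta_j},e_j]}{\chi'(z_j)}=c'_j+o(\sqrt y),
\]
where $c_j=\sqrt y\,B_j(\theta(1))$ and $c_j'=\sqrt y\,B_j'(\theta(1))$. It follows that
\begin{equation}\label{expand}
\begin{aligned}
\Psi(z)&=\kappa_z^\beta+\sum_j\frac{c_je_j+o(\sqrt y)}{z-z_j^*}+\tO(\sqrt y),\\
\Phi(z)&=\kappa_z^\gamma+\sum_j\frac{c'_jf_j+o(\sqrt y)}{z-z_j^*}+\tO(\sqrt y),\\
\frac{M(z)}{\nu(z)}&=\sum_j\frac{\varrho_j}{z-z_j^*}+\tO(y),\qquad \varrho_j=\frac{c_jc_j'}{2\lambda_j}+o(y).
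\end{aligned}
\end{equation}
Here the numerators do not depend on $z$ and the remainders are analytic on $\Delta$. The bounds for the remainders hold on $\partial\Delta$ by the size of $V$, and inside by the maximum principle. Since $|z_j^*/\zeta_j|^N\to1$, the choice \eqref{tune} gives, for large $N$,
\begin{equation}\label{resonance}
|\varrho_j|\leqslant\frac\delta4\,|z_j^*|^N,\qquad
|c_j|,|c_j'|\geqslant\frac1{100}\sqrt{\delta|\lambda_j|}\;|z_j^*|^{N/2}.
\end{equation}

\smallskip
\emph{Step 4: the choice of $\theta$.}
Let $\theta^\sharp$ be $\zeta^N$ plus the Taylor polynomial of degree $N-1$ of $M/\nu$ at $0$. It depends continuously on $\theta$. By \eqref{expand} and Cauchy's estimates, on $\overline\D$ we have
\[
\theta^\sharp(\zeta)=\zeta^N-\sum_j\frac{\varrho_j}{(z_j^*)^N}\cdot\frac{\zeta^N-(z_j^*)^N}{\zeta-z_j^*}+\tO(y\rho^{-N}),
\qquad y\rho^{-N}=y^{3/4}.
\]
For $\zeta\in\T$, the separation of the $z_j$ gives $\sum_j|\zeta-z_j|^{-1}\leqslant1.02/\delta$. By \eqref{resonance}, $|\theta^\sharp-\zeta^N|\leqslant0.255+o(1)$ on $\T$. On $\Delta$ we have $\theta^\sharp=\tO(\rho^N)=\tO(y^{1/4})$. So $\theta\mapsto\theta^\sharp$ maps $\Theta$ into itself for large $N$. Take a fixed point, which exists by Brouwer's theorem. Then
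\begin{equation}\label{order}
\nu\theta-M\ \text{ has a zero of order at least $N$ at }z=0 .
\end{equation}

\smallskip
\emph{Step 5: the inequality.}
Let $v,w$ be unit vectors satisfying \eqref{orth}. By Hermite interpolation, every positive power of the nilpotent part of $h_N$ at $\chi(0)$ has the form $h_Nq(h_N)$ with $q$ as in \eqref{orth}. Thus $[(h_N-\lambda)^{-1}v,w]$ has at most a simple pole at $\chi(0)$.

Let $\cJ v_0$ be the orthogonal projection of $v$ onto $\cJ\cM$, and let $w_0=\cJ^*w$. By \eqref{resH} and \eqref{order}, there are integers $n_1,n_2\geqslant0$ with $n_1+n_2=N-1$ such that $[v_0,\Phi]$ and $[\Psi,w_0]$ vanish at $0$ to orders at least $n_1$ and $n_2$.

In the rest of the proof $C$ denotes absolute constants. By \eqref{kappa}, the function $z\mapsto[\kappa_z^\beta,w_0]$ has $H^2$ norm at most $C$. The residues of $[\Psi,w_0]$ are $\alpha_j=c_j([w,e_j]+o(1))$. Let $n_0=\lceil1/\delta\rceil$ and suppose that $n_2\geqslant n_0$. The Taylor coefficients of $[\Psi,w_0]$ of orders $n_2-n_0,\dots,n_2-1$ vanish, and the remainder in \eqref{expand} contributes $\tO(\sqrt y\rho^{-N})=o(1)$ to each. Therefore
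\[
\sum_{l=0}^{n_0-1}\Big|\sum_j\alpha_j(z_j^*)^{-n_2}(z_j^*)^l\Big|^2\leqslant C .
\]
The Gram matrix of the vectors $(z_j^l)_{l<n_0}$ has diagonal entries at least $0.4/\delta$. Its other entries have modulus at most $2/|z_i-z_j|\leqslant1/(50d\delta)$. So for large $N$ the Gram matrix for the $z_j^*$ is at least $I/(4\delta)$, and $|\alpha_j|\leqslant C\sqrt\delta\,|z_j^*|^{n_2}$. The same argument applies to $\Phi$ when $n_1\geqslant n_0$. With \eqref{resonance} we obtain
\begin{align*}
|\lambda_i|^{1/2}\big|[v,f_i]\big|&\leqslant C|z_i^*|^{n_1-N/2}+o(1),&
|\lambda_j|^{1/2}\big|[w,e_j]\big|&\leqslant C|z_j^*|^{n_2-N/2}+o(1).
\end{align*}
Both left sides are $O(1)$ in any case. If $|n_1-N/2|>\sqrt N$, the estimate belonging to the larger of $n_1,n_2$ shows that their product is $o(1)$. Otherwise, $|z_j^*|=r+O(1/N)$ gives
\[
|z_i^*|^{n_1-N/2}|z_j^*|^{n_2-N/2}=r^{-1}+o(1),
\]
and the product is at most $2C^2+o(1)$. This proves \eqref{product}.
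\end{proof}

We now introduce the estimates that will be carried to the limit. Let $h$ be regular on $E$, let $a,b\in E$, and let $\Lambda,C\geqslant C_0$. Consider the inequality
\begin{equation}\label{reach}
\sup_{\substack{A\text{ test}\\ \|A\|\leqslant\Lambda}}\Re[Av,w]+C\big(\|v-a\|^2+\|w-b\|^2\big)\geqslant c\qquad(v,w\in\cH).
\end{equation}
For $m=1$ put
\[
Q_h(v)=\sup_{A\text{ test}}\Re[Av,v]=\sum_{\lambda\in\sigma(h)}|\lambda|\,\big|[v,e_\lambda]\big|^2,
\]
and for $x\in E$ consider also
\begin{equation}\label{null}
\big|[v,x]\big|^2\leqslant\eta\,\big(Q_h(v)+C\|v\|^2\big)\qquad(v\in\cH).
\end{equation}

\begin{lemma}\label{stable}
Let $X$ be admissible for $h$, let $\eps>0$, and suppose that $h$ satisfies finitely many inequalities of the forms \eqref{reach} and \eqref{null}. Then they hold with $\Lambda+\eps$, $C+\eps$, $c-\eps$ and the same $\eta$ for each of the following operators:

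\textup{(i)} the operator $h_s$ obtained by splitting, if $s$ is small;

\textup{(ii)} all sufficiently late terms of any regular $X'$-extension, for a suitable admissible $X'\subset X$.
\end{lemma}

\begin{proof}
Errors $\eps'\|v\|\|w\|$ with small $\eps'$ are absorbed by the changes of constants, because
\[
\|v\|\|w\|\leqslant\|v-a\|^2+\|w-b\|^2+\|a\|^2+\|b\|^2.
\]

(i) Let $A_\pm=p_\pm(h)$ be tests. Choose $p$ with $p(0)=0$ and $p(\lambda^\pm)/\lambda^\pm=p_\pm(\lambda)/\lambda$. Then $A=p(h_s)$ is a test, and $A=\sum_\pm\iota_\pm A_\pm\iota_\pm^*+o(1)$ uniformly in $A_\pm$. In particular $\|A\|\leqslant\max\|A_\pm\|+o(1)$. Put $v_\pm=\sqrt2\,\iota_\pm^*v$ and $w_\pm=\sqrt2\,\iota_\pm^*w$. By \eqref{Z}, $\sqrt2\,\iota_\pm^*a=a+o(1)$. Hence
\begin{gather*}
[Av,w]=\tfrac12\sum_\pm[A_\pm v_\pm,w_\pm]+o(1)\|v\|\|w\|,\\
\tfrac12\sum_\pm\|v_\pm-a\|^2\leqslant(1+o(1))\|v-a\|^2+o(1),
\end{gather*}
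and similarly for $w$ and $b$. Now average \eqref{reach} over the two pairs $(v_\pm,w_\pm)$. For \eqref{null}, take $w=v$ and use $[v,x]=\frac12\sum_\pm[v_\pm,x]$.

(ii) Replace the tests in each supremum by a fine finite net, and choose $X'$ and representing polynomials $p$ by Lemma \ref{geometry}(i). Let $P$ be the orthogonal projection onto $E$. By \eqref{ext}, $p(h_n)$ is a test for large $n$, its norm is at most $\max(\|p(h)\|,C_0)+o(1)$, and
\[
\Re[p(h_n)v,w]\geqslant\Re[p(h)Pv,Pw]-C_0\|v-Pv\|\|w-Pw\|-o(1)\|v\|\|w\| .
\]
Apply the old inequalities to $Pv$ and $Pw$. The middle term is absorbed since $C\geqslant C_0$ and $\|v-a\|^2=\|Pv-a\|^2+\|v-Pv\|^2$.
\end{proof}

By a \emph{move} we mean passing from a regular operator either to a splitting or to a term of a regular extension. Whenever we say that something can be achieved by moves, we mean that the admissible domain may be shrunk before each move, and that each move may be taken arbitrarily far along its sequence.

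\begin{proposition}\label{new}
Let $h$ be regular on $E$, with an admissible domain, and let $a,b\in E$ be unit vectors. Put $\epsilon=1/100$ if $m\geqslant2$. If $m=1$, assume that $[a,a]\ne0$ and put $\epsilon=|[a,a]|/100$. In three moves one can reach an operator that satisfies \eqref{reach} with $C=C_0$, $c=C_0\epsilon^2$ and some $\Lambda$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of pairs with $\|v-a\|\leqslant\epsilon$ and $\|w-b\|\leqslant\epsilon$. The first move is a splitting. Call the result $\widehat h$, and write $e_\mu,f_\mu$ for its eigenvectors. Let $\Sigma^\pm=\{\lambda^\pm\}$, and let $\Pi^\pm=\iota_\pm\iota_\pm^*+o(1)$ be the corresponding spectral projections. If the splitting parameter is small, then on $\mathcal B$
\begin{equation}\label{seen}
\|\Pi^\pm v\|\geqslant\tfrac12,\qquad\|(\Pi^\pm)^\top w\|\geqslant\tfrac12,\qquad
\text{and }\ \big|[\Pi^+v,v]\big|\geqslant25\epsilon\ \text{ if }m=1 .
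\end{equation}
The second move uses Lemma \ref{pair}, with a large parameter $\tau$ chosen after $\widehat h$, and with $s\to0$ after $\tau$. We claim that the resulting operator violates \eqref{product} at every $(v,w)\in\mathcal B$, for suitable $\beta$ and $\gamma$. Below, $c'$ and $C'$ denote positive constants depending only on $\widehat h$.

\smallskip
\emph{The case $m=1$.} Take $g=g_{\Sigma^+}$, $\phi=i\tau$ and $\beta=\gamma=1$. The conditions \eqref{match} and \eqref{scale} hold automatically. For $\mu\in\Sigma^+$, the two new eigenvectors $\widetilde e_\mu^{\,1},\widetilde e_\mu^{\,2}$ satisfy
\begin{equation}\label{boost}
e_\mu+iZ_su_\mu=e^{-\tau}(\widetilde e_\mu^{\,1}+i\widetilde e_\mu^{\,2})+o(1).
\end{equation}
For $\mu\in\Sigma^-$ the new eigenvector is $e_\mu+o(1)$, and by \eqref{seen} one of these has pairing at least $c'$ in modulus with $w$.

Suppose that \eqref{product} holds. Then $|[v,\widetilde e_\mu^{\,1}]|$ and $|[v,\widetilde e_\mu^{\,2}]|$ are at most $C'$. By \eqref{boost},
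\[
\big|[v,e_\mu]^2+[v,Z_su_\mu]^2\big|=\big|[v,e_\mu+iZ_su_\mu]\,[v,e_\mu-iZ_su_\mu]\big|\leqslant C'e^{-\tau}+o(1).
\]
Now $\sum_{\Sigma^+}[v,e_\mu]^2=[\Pi^+v,v]$. Also $\sum_{\Sigma^+}|[v,Z_su_\mu]|^2\leqslant2\epsilon^2+o(1)$, because $[a,Z_su_\mu]\to0$. Thus $25\epsilon\leqslant2\epsilon^2+C'e^{-\tau}+o(1)$, which is false for large $\tau$ and small $s$.

\smallskip
\emph{The case $m\geqslant2$.} Take $g=\operatorname{diag}(g_{\Sigma^-},g_{\Sigma^+},0,\dots,0)$ and $\phi=\pi/4$. Put $k(\mu)=1$ on $\Sigma^-$ and $k(\mu)=2$ on $\Sigma^+$, and let $\mathbf e_k$ be the coordinate vectors of $\C^m$. By (R3) we can scale $e_\mu,f_\mu$ so that their values at $0$ have the same coordinate number $k(\mu)$. Then \eqref{match} holds with $e'_\mu=f'_\mu=u_\mu\mathbf e_{k(\mu)}$. The new eigenvectors are
\[
\widetilde e_\mu^{\,\pm}=(e_\mu\pm Z_se'_\mu)/\sqrt2+o(1),\qquad
\widetilde f_\mu^{\,\pm}=(f_\mu\pm Z_se'_\mu)/\sqrt2+o(1).
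\]
By \eqref{Z} and Lemma \ref{pair}, both $s\widetilde e_\mu^{\,\pm}(0)$ and $s\widetilde f_\mu^{\,\pm}(0)$ tend to $\pm2^{-1/2}(\int u_\mu)\mathbf e_{k(\mu)}\ne0$.

Take $\beta=(\tau^{-1},1-\tau^{-1},0,\dots,0)$ and $\gamma=(1,1,0,\dots,0)$. Once $s$ is fixed, change them by an arbitrarily small amount, keeping $\beta\cdot\gamma=1$, so that neither side of \eqref{scale} vanishes for any eigenvalue. The eigenvectors scaled according to \eqref{scale} are then $t\widetilde e_\mu^{\,\pm}$ and $t^{-1}\widetilde f_\mu^{\,\pm}$, with $t^2=\beta_{k(\mu)}/\gamma_{k(\mu)}+o(1)$.

By \eqref{seen}, there are $\mu\in\Sigma^-$, $\mu'\in\Sigma^+$ and two signs for which $|[v,\widetilde f_\mu^{\,\pm}]|\geqslant c'$ and $|[w,\widetilde e_{\mu'}^{\,\pm}]|\geqslant c'$. So the left side of \eqref{product} is at least $c'\sqrt\tau$. This proves the claim.

\smallskip
For the third move apply Proposition \ref{absorb}. For large $N$, condition \eqref{orth} fails at every point of $\mathcal B$. It involves only the projections of $v,w$ onto a finite-dimensional space, and the projection of $\mathcal B$ is compact. After rescaling, we get finitely many polynomials $p=\lambda q$, with $q$ as in \eqref{orth}, such that
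\[
\max_p\Re[p(h_N)v,w]\geqslant c+1\qquad\text{on }\mathcal B .
\]
Replace $h_N$ by a regular operator $h_N^\sharp$ so close to it that $(h_N^\sharp)$ is a regular extension, that this maximum stays above $c$, and that each $|q|<1$ on $\sigma(h_N^\sharp)$. The operators $p(h_N^\sharp)$ are then tests, and \eqref{reach} holds on $\mathcal B$. Outside $\mathcal B$ it holds with $A=0$.
\end{proof}

The last lemma produces the invariant subspace in the scalar case.

\begin{lemma}\label{renew}
Let $m=1$, and suppose that $x\in E$ satisfies \eqref{null} with $C\leqslant2C_0$. Then
\begin{equation}\label{decomp}
x=\sum_{\lambda\in\sigma(h)}\alpha_\lambda e_\lambda+x_0,\qquad
\sum|\alpha_\lambda|^2\leqslant\eta,\qquad\|x_0\|\leqslant15\sqrt\eta .
\end{equation}
For every $\eta'>0$, one move leads to an operator and a vector $x'$ that satisfy \eqref{null} with $C=C_0$ and $\eta'$ in place of $\eta$, and $\|x'-x\|\leqslant17\sqrt\eta$.
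\end{lemma}

\begin{proof}
By \eqref{null}, $[v,x]$ is a functional of norm at most $\sqrt\eta$ in the variable
\[
\big((|\lambda|^{1/2}[v,e_\lambda])_\lambda,\ \sqrt C\,v\big).
\]
The Hahn--Banach theorem gives \eqref{decomp}. Apply Lemma \ref{pair} with $g=g_{\sigma(h)}$ and $\phi=i\tau$, and put
\begin{equation}\label{xprime}
x'=\sum\alpha_\lambda(e_\lambda+iZ_su_\lambda).
\end{equation}
Then $\|x'-x\|\leqslant17\sqrt\eta$. By \eqref{boost}, $|[v,x']|\leqslant C'e^{-\tau}Q_{h_s}(v)^{1/2}+o(1)\|v\|$, where $C'$ is independent of $\tau$. Take $\tau$ large and then $s$ small.
\end{proof}

\begin{theorem}\label{main1}
For every $m\geqslant2$ there is a bounded Hankel operator on $H^2(\C^m)$ with no nontrivial invariant subspace. Such operators are strongly dense among the Hankel operators on $H^2(\C^m)$.
\end{theorem}

\begin{proof}
We describe the construction for all $m\geqslant1$. Choose pairs $(a_j,b_j)$ of exponential sums of norm $1$ that are dense in the product of the unit spheres. If $m=1$, choose them with $[a_j,a_j]\neq0$. Let $\epsilon_j$ be the number given by Proposition \ref{new}. Start with any regular operator of norm less than $1/2$, with the domain $\{|\lambda|<1/2\}$, and with a list of polynomials containing only $p(\lambda)=\lambda$. The admissible domains will decrease, so every listed polynomial will always satisfy $|p|_X\leqslant1$.

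For a move from $h$, regular on $E$, to $h'$, and for a listed $p$, we can ensure
\begin{equation}\label{keep}
\|p(h')\|\leqslant\max(\|p(h)\|,C_0)+\eps,\qquad\|(p(h')-p(h))|_E\|\leqslant\eps,
\end{equation}
with $\eps$ as small as we wish. For an extension this follows from \eqref{ext}. For a splitting it follows from Lemma \ref{pair} and \eqref{Z}.

At stage $j$, first enlarge $E$ to contain $a_j$ and $b_j$, using Lemma \ref{regular}(i). This is a move with $G_n=0$. Next apply Proposition \ref{new} to $(a_j,b_j)$. If $m=1$, make one more move, specified in the proof of Theorem \ref{main2}. Call the result $T_j$, and let $P_j$ be the orthogonal projection onto its space.

Take the errors in Lemma \ref{stable} so small that every $T_j$ with $j\geqslant i$ satisfies \eqref{reach} for $(a_i,b_i)$ with
\[
C=2C_0,\qquad c=C_0\epsilon_i^2/2,\qquad\Lambda=\Lambda_i,
\]
where $\Lambda_i$ does not depend on $j$. At the end of stage $j$, choose for each $i\leqslant j$ a finite $2^{-j}$-net in the set of tests for $T_j$ of norm at most $\Lambda_i$. Represent these tests by polynomials as in Lemma \ref{geometry}(i), shrink the domain accordingly, and add the polynomials to the list. Require that the errors in \eqref{keep} over all moves after stage $j$ add up to at most $2^{-j}$.

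By \eqref{keep} with $p(\lambda)=\lambda$, the $T_j$ are uniformly bounded and converge on a dense set. Their strong limit $T$ has a Hankel matrix, and $p(T_j)\to p(T)$ strongly for every polynomial $p$. If $p$ belongs to the net chosen for $i$ at stage $j$, then
\begin{equation}\label{transfer}
\|p(T)\|\leqslant\Lambda_i+1,\qquad\|(p(T)-p(T_j))P_j\|\leqslant2^{-j}.
\end{equation}

Let $v,w$ be unit vectors, with $[v,v]\neq0$ if $m=1$. There is an $i$ with $\|v-a_i\|\leqslant\epsilon_i/4$ and $\|w-b_i\|\leqslant\epsilon_i/4$. For each $j\geqslant i$, \eqref{reach} gives a polynomial $p$ in the corresponding net with
\[
\Re[p(T_j)v,w]\geqslant C_0\epsilon_i^2/4-2^{1-j}.
\]
Since $p(T_j)=p(T_j)P_j$, it follows from \eqref{transfer} that
\[
\Re[p(T)v,w]\geqslant C_0\epsilon_i^2/4-3\cdot2^{-j}-(\Lambda_i+1)\|v-P_jv\| .
\]
This is positive for large $j$. Hence no nonzero $w$ annihilates the orbit of $v$, and $v$ is cyclic. For $m\geqslant2$, every nonzero vector is therefore cyclic.

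It remains to prove density. A given Hankel operator may be scaled to have norm less than $1/4$. It is the strong limit of the finite-rank Hankel operators given by the Fej\'er means of its symbol, and these also have norm less than $1/4$. By Lemma \ref{regular}(i), we can start the construction arbitrarily close to one of them, with a space $E$ that nearly contains any given finite set of vectors. By \eqref{keep}, we can make $\|T\|\leqslant C_0+1$ and make $T$ agree with the starting operator on $E$ as closely as we wish.
\end{proof}

\begin{theorem}\label{main2}
There is a bounded scalar Hankel operator $T$ on $H^2$ such that:

\textup{(i)} every $x=\sum x_n\zeta^n\in H^2$ with $\sum x_n^2\ne0$ is cyclic for $T$;

\textup{(ii)} $T$ has exactly one nontrivial invariant subspace $L$, and $L^\perp$ is obtained from $L$ by conjugating the Taylor coefficients.

Such operators are strongly dense among the scalar Hankel operators.
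\end{theorem}

\begin{proof}
Use the preceding construction with $m=1$. It gives (i) and the density statement. Put $\eta_j=10^{-4}4^{-j}$.

Before stage $1$, make the move of Lemma \ref{renew}, taking one coefficient in \eqref{xprime} equal to $1$ and the others equal to $0$. This gives a vector $x^{(0)}$ that satisfies \eqref{null} with $\eta_0$ and $C=C_0$. We may assume $\|x^{(0)}\|\geqslant1/2$, because $\|e_\lambda\|\geqslant1$ and $Z_su_\lambda$ is asymptotically orthogonal to $e_\lambda$.

During stage $j$, Lemma \ref{stable} keeps \eqref{null} valid for $x^{(j-1)}$, with $\eta_{j-1}$ and $C\leqslant2C_0$. The last move of the stage is Lemma \ref{renew} with $\eta'=\eta_j$, and it produces $x^{(j)}$. Since $17\sum_{j\geqslant0}\sqrt{\eta_j}<1/2$, the vectors $x^{(j)}$ converge to some $x\neq0$.

Decompose $x^{(j)}$ by \eqref{decomp} with respect to $T_j$. The $T_j$ are uniformly bounded, so for every fixed polynomial $p$,
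\[
[p(T_j)x^{(j)},x^{(j)}]=\sum_\lambda p(\lambda)\alpha_\lambda^2+o(1)\to0 .
\]
Hence $[p(T)x,x]=0$ for all $p$. Thus $x$ is not cyclic, and it generates a nontrivial invariant subspace $L$.

Let $L_1$ be any nontrivial invariant subspace, and let $L_1^\circ$ be its annihilator for $[\,\cdot,\cdot\,]$. Since $T^\top=T$, the space $L_1^\circ$ is also nontrivial and invariant. By (i), $[u,u]=0$ on both spaces. Polarization gives $L_1\subset L_1^\circ$ and $L_1^\circ\subset L_1^{\circ\circ}=L_1$. So $L_1=L_1^\circ$. In particular $L=L^\circ$, which is the statement about $L^\perp$.

Finally, let $u\in L$ and $u_1\in L_1$ be distinct. For every polynomial $p$,
\[
[p(T)(u+u_1),u-u_1]=[p(T)u_1,u]-[p(T)u,u_1]=0 .
\]
So $u+u_1$ is not cyclic, and (i) gives $2[u,u_1]=[u+u_1,u+u_1]=0$. The same equality is clear when $u=u_1$. Hence $L_1\subset L^\circ=L$, and by symmetry $L_1=L$.
\end{proof}

\begin{remark}
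Let $T$ be as in Theorem \ref{main2}.
\begin{itemize}
\item Every vector outside $L$ is cyclic. This includes every nonzero function with real Taylor coefficients.
\item The space $L$ is infinite-dimensional, and $T|_L$ has no nontrivial invariant subspace. In particular, $T$ has no eigenvalues and, by \cite{AS}, is not compact.
\item The construction does not show that $T$ can be taken quasinilpotent. It also leaves open whether some scalar Hankel operator has no nontrivial invariant subspace. The subspace $L$ comes from the symmetry $T^\top=T$, and the choice $\beta\neq\gamma$ in Proposition \ref{new} exploits the absence of this symmetry when $m\geqslant2$.
\end{itemize}
\end{remark}

\noindent\textbf{AI Disclosure.}
The results, proofs and text of this paper were produced by an AI system. They have not been formally verified.

\end{document}
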